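\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The fourth order Allen--Cahn equation]{The fourth order De Giorgi conjecture fails in dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct entire solutions of the fourth order Allen--Cahn equation $\Delta^2u-\beta\Delta u=u-u^3$ which are not one-dimensional. For every $\beta>0$, including the range where no comparison principle is available, we find a global minimizer in $\R^8$ whose blow-down is the Simons cone. For every $\beta\ge\sqrt8$ we find a bounded monotone solution in $\R^9$. Thus the analogue of De Giorgi's conjecture proposed by Bonheure and Hamel cannot hold beyond dimension eight, as they predicted.
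\end{abstract}
\maketitle

\section{Introduction and Main Results}

We study entire solutions of the fourth order Allen--Cahn equation
\begin{equation}\label{eq}
\Delta^2u-\beta\Delta u=u-u^3\quad\text{in }\R^n,\qquad\beta>0.
\end{equation}
Dee and van Saarloos \cite{DS} introduced it as a model of bistable systems, and it is also called the extended Fisher--Kolmogorov equation. Its energy is
\[
E(u;A)=\int_Ae(u),\qquad e(u)=\frac12|D^2u|^2+\frac\beta2|Du|^2+W(u),
\]
where $W(u)=\frac14(1-u^2)^2$. We call $u$ a \emph{global minimizer} if $E(u;B)\le E(u+\varphi;B)$ for every ball $B$ and every $\varphi\in C_c^\infty(B)$. Writing $|\Delta u|^2$ in place of $|D^2u|^2$ gives the same notion.

For the second order equation $-\Delta u=u-u^3$, De Giorgi asked whether bounded monotone solutions are one-dimensional when $n\le8$. Positive answers were given by Ghoussoub--Gui \cite{GG} for $n=2$ and by Ambrosio--Cabr\'e \cite{AC} for $n=3$. Savin \cite{Sa} treated $n\le8$ when $u$ has limits $\pm1$, and classified global minimizers for $n\le7$. The assumption on the limits was recently removed in \cite{LLWWWW,CFFFS} for $n=4$ and in the preprint \cite{OAI} for $n\le8$. These dimensions are optimal. Del Pino, Kowalczyk and Wei \cite{dPKW} found a monotone counterexample in $\R^9$. Liu, Wang and Wei \cite{LWW} found nonplanar minimizers in $\R^8$, using solutions of Pacard--Wei \cite{PW} as barriers. See also \cite{LS} for a uniqueness theorem and \cite{LWWW} for an anisotropic counterexample.

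Less is known about \eqref{eq}. Its rescaled energy $\Gamma$-converges to a multiple of the perimeter \cite{FM,HPS}. If $\beta\ge\sqrt8$, the one-dimensional transition from $-1$ to $1$ is increasing. If $\beta<\sqrt8$, it oscillates around $\pm1$ \cite{PT}, so that it crosses its own translates. Bonheure and Hamel \cite{BH} proved a Gibbons type theorem for $\beta\ge\sqrt8$ and proposed the following.

\medskip\noindent
\textbf{Conjecture} (\cite[Conjecture 1.2]{BH})\textbf{.} If $\beta\ge\sqrt8$, every bounded solution of \eqref{eq} with $u_{x_n}>0$ is one-dimensional, at least for $n\le8$.
\medskip

On the basis of the $\Gamma$-limit, they predicted that the statement is true only for $n\le8$. To our knowledge, no nonplanar monotone solution and no nonplanar global minimizer of \eqref{eq} has been constructed in any dimension. The double layered minimizers of Smyrnelis \cite{Sm} concern systems with several minimal transitions.

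Our results are as follows.

\begin{theorem}\label{thm:min}
For every $\beta>0$ there is a smooth bounded global minimizer $u$ in $\R^8=\R^4\times\R^4$ such that
\[
u(\rho x,\rho y)\longrightarrow\sgn(|x|-|y|)\quad\text{in }L^1_{\rm loc}(\R^8)\text{ as }\rho\to\infty.
\]
Consequently, for every $n\ge8$, \eqref{eq} has a bounded global minimizer which is not one-dimensional.
\end{theorem}

\begin{theorem}\label{thm:mon}
For every $\beta\ge\sqrt8$ and $n\ge9$, \eqref{eq} has a smooth solution with $|u|<1$ and $u_{x_n}>0$ which is not one-dimensional.
\end{theorem}

Theorem \ref{thm:mon} covers the whole range of $\beta$ in the conjecture. We make no assertion about the limits of this solution as $x_n\to\pm\infty$.

Let us describe the proofs. We minimize $E$ in $B_R$ with the boundary values of an approximate solution $U$ that vanishes on the Simons cone. The danger is that, as $R\to\infty$, the interface rounds off the vertex at a scale $1\ll\rho\ll R$. This is invisible to $\Gamma$-convergence at scale $R$, and for $\beta<\sqrt8$ it cannot be prevented by barriers. We exclude it by bounding $E(u)-E(U)$ from below. Beyond the scale $\rho$ we attach a height $H$ to each normal segment of the cone, and recover the Jacobi form of the cone with almost sharp constants. Hardy's inequality then leaves a positive boundary term. At the scale $\rho$ we use $\Gamma$-convergence and a subcalibration, in the manner of De Philippis--Paolini \cite{DP} and De Philippis--Maggi \cite{DM}. This leaves a negative boundary term, which turns out to be the smaller one.

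For $\beta\ge\sqrt8$ we use the factorization of \eqref{eq} from \cite{BH} to turn $U$ into a family of supersolutions. The sliding method \cite{BN} and the idea of Jerison--Monneau \cite{JM}, which is to combine symmetry with an intermediate value argument, then give Theorem \ref{thm:mon}.

Section \ref{s:1d} concerns the one-dimensional problem, and Section \ref{s:U} the construction of $U$. The lower bound near the cone is proved in Section \ref{s:low}. Section \ref{s:min} collects estimates for minimizers, and Section \ref{s:pf1} contains the proof of Theorem \ref{thm:min}. Sections \ref{s:sup} and \ref{s:pf2} deal with Theorem \ref{thm:mon}.

\section{Preliminary Estimates}\label{s:1d}

Unless indicated otherwise, positive constants $c,C$ depend only on $\beta$. Put
\[
\mathcal X=\tanh+H^2(\R),\qquad\cE(v)=\int_\R e(v),\qquad\sigma=\inf_{\mathcal X}\cE,\qquad\cD(v)=\cE(v)-\sigma.
\]
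The inequality
\begin{equation}\label{MM}
e(v)\ge\sqrt{2\beta W(v)}\,|Dv|
\end{equation}
shows that $\sigma>0$. The existence of a minimizer is classical \cite{PTV}; we need it in the following form.

\begin{lemma}\label{l:cpt}
Up to translations and a subsequence, every minimizing sequence in $\mathcal X$ converges in $H^2$ to a minimizer. Every minimizer is a translate of an odd function which is positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
Translate $v_j$ so that its first zero is $0$. A subsequence converges in $C^1_{\rm loc}$ to some $v$ with $0<\cE(v)\le\sigma$. At each end, $v$ tends to a well and $v'$ tends to $0$; moreover $v(-\infty)=-1$. Suppose $v(+\infty)=-1$. For large $L$, replace $v_j$ by $-1$ on $(-\infty,L-1]$ and by a cubic polynomial on $[L-1,L]$. Letting $j\to\infty$ and then $L\to\infty$ gives $\sigma\le\sigma-\cE(v)$, which is false.

So $v$ is a minimizer, and each of the three terms of the energy converges. Hence $v_j'\to v'$ in $H^1$, and the energy of $v_j$ is uniformly small outside a large interval. There $v_j$ is close to $\sgn s$ by \eqref{MM}, so $|v_j-\sgn s|^2\le4W(v_j)$. Thus $v_j-v\to0$ in $H^2$.

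Let a minimizer vanish at $0$. The odd extensions of its two halves belong to $\mathcal X$, so both are minimizers. By uniqueness for the Euler--Lagrange ODE, the minimizer is odd. A second zero would make it periodic.
\end{proof}

Let $g$ be an odd minimizer, $g_h=g(\cdot-h)$, and $\cL=\partial_s^4-\beta\partial_s^2+W''(g)$. Denote by $\kappa$ the least positive real part of a root of $\mu^4-\beta\mu^2+2$. By the stable manifold theorem, $g-\sgn s$ and the derivatives of $g$ decay exponentially with every rate less than $\kappa$. Minimality under dilations gives
\begin{equation}\label{vir}
\int W(g)=\int\Big(\frac32g''^2+\frac\beta2g'^2\Big),\qquad\sigma=\|g'\|_*^2,
\end{equation}
where $\|\phi\|_*^2=\int(2\phi'^2+\beta\phi^2)$. We also put $k=\beta g'-2g'''$, so that $\int\phi k=\langle\phi,g'\rangle_*$.

\begin{lemma}\label{l:uniq}
The odd minimizer is unique, and $\ker\cL=\R g'$ in $H^4(\R)$.
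\end{lemma}

\begin{proof}
Dilate the variable by the factor $\tau>0$ with $2\beta\tau^2+8\tau^4=1$, and put $a=2\tau^4<1/4$. Up to a constant factor, the energy density becomes
\[
av''^2+(1-4a)v'^2+(1-v^2)^2.
\]
For $v=\tanh$ its integral over $(0,\infty)$ is $\frac43-\frac{32}{15}a$. By \eqref{vir}, the potential term carries at most $3/4$ of the energy of a minimizer. Hence every odd minimizer satisfies
\begin{equation}\label{pot}
\int_0^\infty(1-g^2)^2\le1-\tfrac85a.
\end{equation}

Let $g,\tilde g$ be odd minimizers, possibly equal, and let $V=3-g^2-g\tilde g-\tilde g^2$. Suppose that $\phi\in H^4$ is odd, nonzero, and
\[
a\phi''''-(1-4a)\phi''+4\phi=2V\phi.
\]
Take all norms on $(0,\infty)$. Since $\|\phi'\|_2^2\le\frac14\|\phi''\|_2^2+\|\phi\|_2^2$, we have
\[
\|\phi'\|_2^2+4(1-a)\|\phi\|_2^2\le2\|V_+\|_2\|\phi\|_4^2.
\]
We apply the inequality $\|\phi\|_4^4\le3^{-1/2}\|\phi\|_2^3\|\phi'\|_2$ of Sz.-Nagy \cite{Na}, valid in $H^1(\R)$, to the extension of $\phi|_{(0,\infty)}$ by zero. Together with $A+B\ge4A^{1/4}(B/3)^{3/4}$, it yields
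\[
\|V_+\|_2^2\ge\tfrac{32}3(1-a)^{3/2}\ge\tfrac{32}3-16a.
\]
On the other hand $g\tilde g\ge\min\{g^2,\tilde g^2\}$, so $V_+^2\le5[(1-g^2)^2+(1-\tilde g^2)^2]$. Then \eqref{pot} gives $\|V_+\|_2^2\le10-16a$, a contradiction. Taking $\phi=g-\tilde g$ proves uniqueness, and taking $\tilde g=g$ shows that $\cL$ has no odd kernel.

If $\phi\in\ker\cL$ is even and $\phi(0)=0$, then $\phi\mathbf1_{(0,\infty)}\in H^2$ is a zero of the nonnegative quadratic form of $\cL$. It therefore solves the ODE, and $\phi=0$. So the even kernel is spanned by $g'$.
\end{proof}

Fix a smooth odd nondecreasing function $\chi$ with $\chi=1$ on $[1/2,\infty)$. The next lemma assigns a height to every profile, with an asymptotically sharp bound on its derivative.

\begin{lemma}\label{l:H}
There are $\eta_0>0$ and a $C^1$ functional $H$ on $g+H^1(\R)$ with the following properties for $v\in\mathcal X$.
\begin{itemize}
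\item[(i)] If $\cD(v)\le\eta_0$, then $\|v-g_{H(v)}\|_{H^2}\le C\sqrt{\cD(v)}$, and $\chi(v)=\sgn(s-H(v))$ for $|s-H(v)|\ge C$.
\item[(ii)] $|dH(v)\phi|\le\big(\sigma^{-1/2}+C\sqrt{\cD(v)}\big)\|\phi\|_*$.
\item[(iii)] If $v=g$ for $|s|\ge\ell$, then $|H(v)|\le\ell+C$.
\end{itemize}
\end{lemma}

\begin{proof}
The essential spectrum of $\cL$ is $[2,\infty)$. By Lemma \ref{l:uniq}, its quadratic form is $H^2$-coercive on the $L^2$-orthogonal complement of $g'$. If $\cD(v)$ is small, Lemmas \ref{l:cpt} and \ref{l:uniq} allow us to choose $h$ with $v-g_h$ small in $H^2$ and orthogonal to $g_h'$. Taylor's formula then gives
\begin{equation}\label{coer}
\|v-g_h\|_{H^2}\le C\sqrt{\cD(v)}.
\end{equation}

Let $\Theta\in C_c^\infty(\R)$ satisfy $\Theta(t)=t$ for $|t|\le\|g\|_\infty+1$. Define
\[
H_0(v)=\frac12\int(\sgn s-\chi(v))\,ds,\qquad
H(v)=H_0(v)-\frac1\sigma\int\Theta(v)\,k(s-H_0(v))\,ds.
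\]
The last integral is bounded, which proves (iii). By parity, $H_0(g_h)=H(g_h)=h$. Since $|\{|v|<1/2\}|\le C\cE(v)$, we have $|dH_0(v)\phi|\le C\sqrt{\cE(v)}\,\|\phi\|_2$. Moreover,
\[
dH(v)\phi=\Big[1+\frac1\sigma\int\Theta(v)k'(s-H_0)\Big]dH_0(v)\phi-\frac1\sigma\int\Theta'(v)\phi\,k(s-H_0).
\]
This proves (ii) when $\cD(v)\ge\eta_0$.

Let $\cD(v)\le\eta_0$ with $\eta_0$ small. By \eqref{coer}, $\Theta(v)=v$, and both $H_0(v)$ and $H(v)$ equal $h+O(\sqrt{\cD(v)})$. This gives (i). As $\int gk'=-\sigma$, the bracket is $O(\sqrt{\cD(v)})$. The last term is at most $\sigma^{-1/2}\|\phi\|_*$ in absolute value by \eqref{vir}, so (ii) holds again.
\end{proof}

\section{The Approximate Solution}\label{s:U}

For $z=(x,y)\in\R^4\times\R^4$ we write
\[
\varrho=|z|,\qquad r=\frac{|x|+|y|}{\sqrt2},\qquad s=\frac{|x|-|y|}{\sqrt2},\qquad\omega=\Big(\frac x{|x|},\frac y{|y|}\Big).
\]
Then $|s|\le r$, $\varrho^2=r^2+s^2$, and $s$ is the signed distance to the Simons cone $\{s=0\}$. With $d\omega$ equal to $1/8$ of the product measure,
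\[
dz=r^6J\,dr\,ds\,d\omega,\qquad J=(1-s^2/r^2)^3.
\]
On functions of $(r,s)$,
\begin{equation}\label{lap}
\Delta=\partial_s^2+\partial_r^2+\frac{6(r\partial_r-s\partial_s)}{r^2-s^2}.
\end{equation}
Put $\cN(u)=\Delta^2u-\beta\Delta u+W'(u)$.

\begin{lemma}\label{l:U}
There are smooth odd functions $U_1,U_2$, decaying with all derivatives at every exponential rate less than $\kappa$, and a function $U\in C^\infty(\R^8)$ with the following properties. First,
\begin{equation}\label{U1}
\cL U_1=12sg'''+12g''-6\beta sg'.
\end{equation}
For large $r$, $U=U(r,s)$ is odd in $s$, equals $\sgn s$ for $|s|\ge\sqrt r$, and lies between $\sgn s$ and $\widehat U=g+r^{-2}U_1+r^{-4}U_2$. Finally, for large $r$, with $\cR=\cN(U)$,
\begin{equation}\label{res}
|\partial_r^i\partial_s^j(U-g-r^{-2}U_1)|\le C_{ij}r^{-4-i}e^{-c|s|},\qquad|\cR|\le Cr^{-6}e^{-c|s|}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:uniq}, $\cL$ is invertible on odd functions. The inverse preserves the stated decay, because $\cL\phi=\psi$ means $\phi=(\partial_s^4-\beta\partial_s^2+2)^{-1}(\psi+3(1-g^2)\phi)$.

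For $|s|\le r/2$, expand \eqref{lap} and then $\cN(\widehat U)$ in powers of $r^{-2}$. The coefficient of $r^{-2}$ vanishes exactly when \eqref{U1} holds. The coefficient of $r^{-4}$ is the sum of $\cL U_2$ and an odd decaying function determined by $g$ and $U_1$; we choose $U_2$ so that it vanishes. Now set
\[
U=\sgn s+\theta(s/\sqrt r)(\widehat U-\sgn s)
\]
for large $r$, where $\theta\in C_c^\infty((-1,1);[0,1])$ is even and equals $1$ on $[-\frac12,\frac12]$. The errors due to the cutoff are $O(e^{-c\sqrt r}e^{-c|s|})$. Extend $U$ smoothly to the remaining bounded set.
\end{proof}

We shall use two members of a classical family of subcalibrations of the cone; compare \cite{BDG,DP}.

\begin{lemma}\label{l:cal}
Let $P_m=\varrho^{m-2}(|x|^2-|y|^2)$ with $m\ge3$, let $\xi_m=DP_m/|DP_m|$, and put $S=2rs/\varrho^2$. Then, for $z\ne0$,
\[
\dv\xi_m=\frac S\varrho\cdot\frac{(7m-16)m^2S^2+4(m-3)(4-m)(1-S^2)}{(m^2S^2+4(1-S^2))^{3/2}}.
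\]
Moreover $|\xi_3\cdot Dr|\le2|s|/r$.
\end{lemma}

\begin{proof}
Write $(r,s)=\varrho(\cos\vartheta,\sin\vartheta)$. Then $S=\sin2\vartheta$, the volume density is proportional to $\varrho^7\cos^32\vartheta$, and $DP_m$ has polar components $\varrho^{m-1}(mS,2\cos2\vartheta)$. The formula follows by differentiation. For $P_3=2rs\varrho$ we have $|\partial_rP_3|\le4|s|\varrho$ and $\partial_sP_3\ge2r\varrho$.
\end{proof}

\section{A Lower Bound near the Cone}\label{s:low}

Put
\begin{gather*}
G(a,w)=W(a+w)-W(a)-W'(a)w=\tfrac12(3a^2-1)w^2+aw^3+\tfrac14w^4,\\
q_a(w)=\tfrac12|D^2w|^2+\tfrac\beta2|Dw|^2+G(a,w).
\end{gather*}
For compactly supported $w\in H^2(\R^8)$, integration by parts gives
\begin{equation}\label{rel}
\int\big(e(U+w)-e(U)\big)=\int\big(q_U(w)+\cR w\big).
\end{equation}
Likewise $\cD(g+w)=\int q_g(w)$ for $w\in H^2(\R)$. Let $\delta>0$ be small. For $w\in H^2(\R)$ supported in $[-\delta r,\delta r]$, define
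\[
I_r(w)=\int\Big[\frac12w''^2+\frac\beta2w'^2+\frac{3w'^2}{r^2+s^2}+G(U(r,s),w)\Big]J\,ds.
\]

\begin{lemma}\label{l:ang}
Let $w\in H^2(\R^8)$ vanish on $\{r\ge\rho,\ |s|\ge\delta r\}$, with $\rho$ large. For a.e.\ $r>\rho$,
\[
\iint q_U(w)J\,ds\,d\omega\ge\int\Big[I_r(w)+\frac{1-3\delta^2}2\|w_r\|_*^2\Big]d\omega.
\]
\end{lemma}

\begin{proof}
Let $a=|x|$, $b=|y|$, and $p=a^{-1}\nabla_{\mathbb S^3}w$, the gradient being taken in the first angular variable. In polar coordinates,
\[
|D_x^2w|^2=w_{aa}^2+2|p_a|^2+\big|a^{-2}\nabla^2_{\mathbb S^3}w+a^{-1}w_a\,\mathrm{Id}\big|^2.
\]
After integration over $\mathbb S^3$, the cross term in the last square becomes $-2a^{-2}|p|^2-2a^{-1}p\cdot p_a$. Hence
\[
\int|D_x^2w|^2d\omega\ge\int\Big(w_{aa}^2+\frac{3w_a^2}{a^2}-\frac{5|p|^2}{2a^2}\Big)d\omega.
\]
Since $a$ is large on the support of $w$, the negative term is absorbed by the part $\beta|p|^2$ of $\beta|Dw|^2$. The same applies to $y$, and $|D_xD_yw|^2\ge w_{ab}^2$. It remains to note that
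\[
w_{aa}^2+2w_{ab}^2+w_{bb}^2\ge w_{ss}^2+2w_{rs}^2,\qquad
\frac{w_a^2}{a^2}+\frac{w_b^2}{b^2}\ge\frac{(w_a-w_b)^2}{a^2+b^2}=\frac{2w_s^2}{r^2+s^2},
\]
and that $J\ge1-3\delta^2$ on the support.
\end{proof}

\begin{lemma}\label{l:slice}
For small $\delta$ there is $r_\delta$ such that, if $r\ge r_\delta$ and $w\in H^2(\R)$ is supported in $[-\delta r,\delta r]$, then
\[
I_r(w)\ge(1-C\delta)\,\cD(g+w)-(3\sigma+C\delta)\frac{H(g+w)^2}{r^2}.
\]
\end{lemma}

\begin{proof}
We assume $r\ge1/\delta$ and write $v=g+w$, $\cD=\cD(v)$, $h=H(v)$. Then $I_r(w)=\cD+\Pi(w)$, where
\[
\Pi(w)=\int_{|s|\le2\delta r}\Big[(J-1)q_g(w)+\frac{3Jw'^2}{r^2+s^2}+J\big(G(U,w)-G(g,w)\big)\Big]ds.
\]
We shall use
\begin{equation}\label{qg}
q_g(w)=e(v)-e(g)-g''w''-\beta g'w'-W'(g)w.
\end{equation}
By \eqref{qg}, \eqref{res} and $|w|^3\le C(1+W(v))$, we have $|\Pi(w)|\le C\delta^2(1+\cD)$. This settles the case $\cD\ge\eta_0$.

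Suppose $\cD\le\eta_0$. By Lemma \ref{l:H}, $|h|\le\frac32\delta r$ and $w=w_h+\phi$, where $w_h=g_h-g$ and $\|\phi\|_{H^2}\le C\sqrt\cD$. Put $m=\min\{|h|,1\}$ and $\gamma=e^{-c|s|}+e^{-c|s-h|}$. Then
\[
|w_h|\le Cm,\qquad|w_h'|+|w_h''|+|W'(g_h)-W'(g)|\le Cm\gamma,\qquad|q_g(w_h)|\le Cm^2\gamma;
\]
for $|h|\ge1$ the last bound comes from \eqref{qg}. The part of $q_g(w_h+\phi)$ which is linear in $\phi$ is $w_h''\phi''+\beta w_h'\phi'+(W'(g_h)-W'(g))\phi$. Since $|J-1|\le3s^2/r^2\le12\delta^2$, we obtain
\[
|\Pi(w)-\Pi(w_h)|\le C\frac{m(1+h^2)}{r^2}\sqrt\cD+C\delta^2\cD\le C\delta\Big(\frac{h^2}{r^2}+\cD\Big).
\]

In $\Pi(w_h)$ we keep the terms of order $r^{-2}$, at a cost of $Cm^2(1+h^4)r^{-4}$. We then extend the integral to $\R$, at a cost of $Cm^2e^{-c\delta r}$. Thus, for $r\ge r_\delta$,
\begin{gather*}
|\Pi(w_h)-r^{-2}\Pi_0|\le C\delta h^2/r^2,\\
\Pi_0=\int_\R\big[3w_h'^2-3s^2q_g(w_h)+U_1(3gw_h^2+w_h^3)\big].
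\end{gather*}

To compute $\Pi_0$, let $Z(v)=3\int(v'^2-s^2e(v))$. By \eqref{qg}, the first two terms contribute $Z(g_h)-Z(g)-dZ(g)w_h$. The equation for $g$ and \eqref{U1} give
\[
dZ(g)=-12g''-12sg'''+6\beta sg'=-\cL U_1.
\]
Subtracting the equations for $g_h$ and $g$ gives $3gw_h^2+w_h^3=-\cL w_h$. So the third term contributes $dZ(g)w_h$. As $e(g)$ is even with integral $\sigma$, we conclude that $\Pi_0=Z(g_h)-Z(g)=-3\sigma h^2$.
\end{proof}

\begin{proposition}\label{p:out}
Let $\delta$ be small and let $\rho$ be large, depending on $\delta$. Let $w\in H^2(\R^8)$ have compact support and vanish on $\{r\ge\rho,\ |s|\ge\delta r\}$. For $r>\rho$, let $H$ and $\cD$ be evaluated at $v=g+w(r,\cdot,\omega)$, with $w$ extended by zero. If $\psi=\psi(r)$ is Lipschitz, $0\le\psi\le1$, and $\psi=0$ for $r\le\rho$, then
\[
\int\psi\,\big(q_U(w)+\cR w\big)\,dz\ge\iint\Big(\frac{5\sigma}4\psi'r^5H^2+\frac12\psi r^6\cD\Big)dr\,d\omega-C_\delta.
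\]
\end{proposition}

\begin{proof}
We have $\int e^{-c|s|}|w|\,ds\le C(|H|+\sqrt\cD)$. This follows from Lemma \ref{l:H}(i) if $\cD\le\eta_0$, and from $w^2\le C(1+W(v))$ otherwise. By \eqref{res},
\[
\Big|\int\cR wJ\,ds\Big|\le\delta\Big(\frac{H^2}{r^2}+\cD\Big)+C_\delta r^{-10}.
\]
Put $X=\sqrt\sigma|H|/r$ and $Y=\|w_r\|_*$. By Lemmas \ref{l:ang} and \ref{l:slice}, the integral in the statement is at least $\iint\psi r^6Q\,dr\,d\omega-C_\delta$, where
\[
Q=\big(\tfrac12-C\delta\big)Y^2-(3+C\delta)X^2+(1-C\delta)\cD.
\]

For a.e.\ $\omega$, the function $r\mapsto H$ is locally absolutely continuous. Lemma \ref{l:H} gives $|H_r|\le(\sigma^{-1/2}+C\sqrt\cD)Y$ and $X\le C\delta$. Therefore
\[
\frac{5\sigma}4r^{-6}(r^5H^2)_r\ge\frac{25}4X^2-\frac52XY-C\delta(\cD+Y^2).
\]
The form $\frac12Y^2-\frac52XY+\frac{13}4X^2$ is positive definite. So for small $\delta$,
\[
Q\ge-\frac{5\sigma}4r^{-6}(r^5H^2)_r+\frac12\cD.
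\]
Since $H=0$ for large $r$, an integration by parts finishes the proof.
\end{proof}

\section{Estimates for Minimizers}\label{s:min}

Let $u_R$ minimize $E(\cdot\,;B_R)$ in $U+H_0^2(B_R)$, and extend it by $U$. If $0\le\zeta\le1$ and $\|\zeta\|_{C^2}\le C$, then $\beta>0$ and $W''\ge-1$ imply
\begin{equation}\label{cut}
e\big(U+\zeta(u-U)\big)\le C\big(e(u)+e(U)+|u-U|^2\big).
\end{equation}

\begin{lemma}\label{l:gr}
$E(u_R;B_t)\le Ct^7$ for all $R,t\ge1$.
\end{lemma}

\begin{proof}
Let $E(t)=E(u_R;B_t)$. For $t\ge R$, $E(t)\le E(U;B_t)\le Ct^7$. For any $t\ge1$, compare $u_R$ with $U+\zeta(u_R-U)$, where $\zeta=0$ in $B_t$ and $\zeta=1$ outside $B_{t+1}$. By \eqref{cut} and $|u_R-U|^2\le C(1+W(u_R))$,
\[
E(t)\le C\big(E(t+1)-E(t)\big)+Ct^7.
\]
Thus $E(t)\le\theta E(t+1)+Ct^7$ with a fixed $\theta<1$, and we iterate.
\end{proof}

The next lemma adapts the density estimate of Caffarelli--C\'ordoba \cite{CC}. The ball is allowed to meet $\partial B_R$.

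\begin{lemma}\label{l:clear}
There is $\eta_1>0$ with the following property. Suppose that $\ell$ is large, $U=1$ in $B_\ell(z_0)$, and $\int_{B_\ell(z_0)}(e(u_R)+|u_R-1|)\le\eta_1\ell^8$. Then
\[
\int_{B_{\ell/2}(z_0)}\big(e(u_R)+|u_R-1|^2\big)\le Ce^{-c\ell}.
\]
The same holds with $-1$ in place of $1$.
\end{lemma}

\begin{proof}
Write $u=u_R$, $E(t)=E(u;B_t(z_0))$ and $\Phi(t)=E(t)+\int_{B_t(z_0)}|u-1|^2$. Let $\ell/2\le t\le\ell-1$. The comparison used above gives $E(t)\le C(\Phi(t+1)-\Phi(t))$.

For small $\eta_1$, the set $\{u\ge1/2\}$ fills at least half of $B_t(z_0)$. The Sobolev--Poincar\'e inequality and \eqref{MM} then give $|\{u\le0\}\cap B_t(z_0)|\le CE(t)^{8/7}$. Since $|u-1|^2\le CW(u)+C\mathbf1_{\{u\le0\}}$, we get $\Phi\le C(E+E^{8/7})$. Consequently,
\[
\Phi(t+1)-\Phi(t)\ge c\min\{\Phi(t),\Phi(t)^{7/8}\}.
\]
If $\Phi(3\ell/4)\ge1$, then $\Phi(\ell)\ge c\ell^8$, which contradicts $\Phi(\ell)\le C\eta_1\ell^8$. So $\Phi(3\ell/4)<1$, and the same inequality yields $\Phi(\ell/2)\le Ce^{-c\ell}$.
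\end{proof}

We also need the lower bound in the $\Gamma$-convergence theorem; compare \cite{FM,HPS}.

\begin{lemma}\label{l:gam}
Let $\rho_j\to\infty$, and let $E(u_j;B_{t\rho_j})\le C(t\rho_j)^7$ for all $t\ge1$. Along a subsequence, $u_j(\rho_j\,\cdot)\to\mathbf1_F-\mathbf1_{F^c}$ in $L^1_{\rm loc}$ for a set $F$ of locally finite perimeter, and
\[
\liminf_j\rho_j^{-7}\int\zeta(z/\rho_j)\,e(u_j)\ge\sigma\int\zeta\,d|D\mathbf1_F|\qquad\text{for }0\le\zeta\in C_c(\R^8).
\]
\end{lemma}

\begin{proof}
Compactness follows from \eqref{MM}. Let $\nu$ be a weak limit of the rescaled energy measures. Consider a line on which the rescaled functions converge in $L^1_{\rm loc}$ with locally bounded one-dimensional energy. On the two sides of a jump of the limit there are points where $u_j$ tends to the corresponding well and its derivative along the line tends to $0$. Interpolating as in Lemma \ref{l:cpt}, we see that each jump costs at least $\sigma$. Slicing and Fatou's lemma now give $\nu\ge\sigma|\mathbf e\cdot D\mathbf1_F|$ for every unit vector $\mathbf e$. Hence $\nu\ge\sigma|D\mathbf1_F|$.
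\end{proof}

\section{Proof of Theorem \ref{thm:min}}\label{s:pf1}

\begin{proposition}\label{p:scale}
For every $\eta>0$ there is $\rho_\eta$ such that
\[
\int_{B_\rho}|u_R-\sgn s|\le\eta\rho^8\qquad\text{for all }R\ge1,\ \rho\ge\rho_\eta.
\]
\end{proposition}

\begin{proof}
Fix a small $\delta$. We may assume that $\eta$ is small in terms of $\delta$. For each $R$ the inequality holds for large $\rho$. If the claim fails, there are therefore $u_j=u_{R_j}$ and $\rho=\rho_j\to\infty$ such that equality holds at $\rho_j$ and the inequality holds at all larger radii. Let $F$ be given by Lemmas \ref{l:gr} and \ref{l:gam}, and put $F_0=\{s>0\}$. Then
\begin{equation}\label{dev}
2|(F\triangle F_0)\cap B_1|=\eta.
\end{equation}

Let $z_0$ belong to $A=\{r\ge\rho/2,\ |s|\ge\delta r/2\}$. For large $j$, Lemma \ref{l:clear} applies at $z_0$ with $\ell=\delta r(z_0)/8$. Covering each dyadic part of $A$ by boundedly many balls, we find $\int_A(e(u_j)+|u_j-U|^2)\to0$. Multiply $u_j-U$ by a cutoff which equals $1$ outside $A$ and $0$ on $\{r\ge\rho,\ |s|\ge\delta r\}$, and call the result $w$. The functions $U+w$ have the same blow-down $F$. By minimality, \eqref{cut} and \eqref{rel},
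\begin{equation}\label{neg}
\int\big(q_U(w)+\cR w\big)\le o(1).
\end{equation}

Fix $N>1$ and put
\[
\psi_0(r)=\min\{1,(r-1)_+/N\},\qquad\zeta_0=1-\psi_0,\qquad\psi=\psi_0(r/\rho),\qquad\zeta=1-\psi.
\]
We split \eqref{neg} by means of $\zeta$ and $\psi$.

\emph{The inner part.} The integration by parts leading to \eqref{rel} now produces terms bounded by $C|D\zeta|e^{-c|s|}(|w|+|Dw|)$. By Lemma \ref{l:gr},
\[
\int\zeta\big(q_U(w)+\cR w\big)=\int\zeta\big(e(U+w)-e(U)\big)+O_N(\rho^6).
\]
The rescaled energy measures of $U$ converge to $\sigma|D\mathbf1_{F_0}|$. The unit field $\xi=\xi_3$ is the inner normal of $F_0$ on the cone, and $\dv\xi$ has the sign of $s$. Its singularity at the origin is removed by a cutoff. Lemmas \ref{l:gam} and \ref{l:cal} give
\begin{equation}\label{in}
\begin{aligned}
\liminf_j\rho^{-7}\int\zeta\big(q_U(w)+\cR w\big)
&\ge\sigma\int(\mathbf1_{F_0}-\mathbf1_F)\dv(\zeta_0\xi)\\
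&\ge\sigma\int_{F\triangle F_0}\Big(\zeta_0|\dv\xi|-\frac{2|s|}r\psi_0'\Big).
\end{aligned}
\end{equation}

\emph{The outer part.} With $v=g+w(r,\cdot,\omega)$, let $M=\int|s|\,|\chi(v)-\sgn s|\,ds$. If $\cD\le\eta_0$, Lemma \ref{l:H}(i) gives $M\le H^2+C(1+|H|)$. In all cases $M\le2\delta^2r^2$. Hence
\[
M\le H^2+Cr+C\delta^2r^2\cD.
\]
For $r\ge2\rho$ we have $r\psi'\le2\psi$. As $\delta$ is small, Proposition \ref{p:out} implies
\[
\int\psi\big(q_U(w)+\cR w\big)\ge\sigma\iint_{\{r\ge2\rho\}}\psi'r^5M\,dr\,d\omega-O_N(\rho^6).
\]
After rescaling, $|\chi(v)-\sgn s|\to2\cdot\mathbf1_{F\triangle F_0}$ locally in $L^1$. Since $J\le1$,
\begin{equation}\label{out}
\liminf_j\rho^{-7}\int\psi\big(q_U(w)+\cR w\big)\ge\sigma\int_{(F\triangle F_0)\cap\{r\ge2\}}\frac{2|s|}r\psi_0'.
\end{equation}

Adding \eqref{in} and \eqref{out} and using \eqref{neg}, we obtain
\[
\int_{(F\triangle F_0)\cap B_1}|\dv\xi|\le\frac CN.
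\]
Let $N\to\infty$. Since $\dv\xi\ne0$ off the cone, this contradicts \eqref{dev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By Lemma \ref{l:gr}, a sequence $u_{R_j}$ with $R_j\to\infty$ converges to some $u$, weakly in $H^2_{\rm loc}$ and strongly in $L^3_{\rm loc}$. For $\varphi\in C_c^\infty$, the expression $e(u+\varphi)-e(u)$ is affine in the derivatives of $u$ and cubic in $u$. Its integral therefore passes to the limit, and $u$ is a global minimizer. Proposition \ref{p:scale} identifies its blow-down. In particular, $u$ is not one-dimensional.

We check that $u$ is bounded. Let $\zeta$ be a cutoff on a ball of radius $2$. If $\phi\in H^2_{\rm loc}$ solves $\Delta^2\phi-\beta\Delta\phi+V\phi=\phi$ with $0\le V\in L^2_{\rm loc}$, testing with $\zeta^8\phi$ gives the Caccioppoli inequality
\[
\|\zeta^4\phi\|_{H^2}^2+\int\zeta^8V\phi^2\le C\int\zeta^4\phi^2.
\]
For $\phi=u$ and $V=u^2$, Young's inequality gives a uniform $H^2$ bound on unit balls. Difference quotients of $u$ solve an equation of the same type, because $u^3$ is increasing in $u$. This gives a uniform bound in $H^3\subset L^8$ on unit balls. Elliptic regularity then bounds $u$ in $W^{4,8/3}\subset C^0$, and $u$ is smooth.

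For $n>8$, extend $u$ independently of the other variables. Minimality is preserved: drop the additional derivatives from the energy of a competitor and compare on each copy of $\R^8$.
\end{proof}

\section{Construction of Supersolutions}\label{s:sup}

From now on $\beta\ge\sqrt8$ and $\lambda=\beta/2$. As in \cite{BH}, we write \eqref{eq} in the form
\[
(\lambda-\Delta)^2u=f(u),\qquad f(u)=(1+\lambda^2)u-u^3.
\]
The function $f$ is strictly increasing on $[-1,1]$, and $f(\pm1)=\pm\lambda^2$. The kernel $K$ of $(\lambda-\Delta)^{-2}$ is positive with integral $\lambda^{-2}$. Thus $Tu=K*f(u)$ preserves order among functions with values in $[-1,1]$, and its image is equicontinuous. If $u_1\ge u_2$, with strict inequality on a set of positive measure, then $Tu_1>Tu_2$ everywhere.

We recall a result of Peletier--Troy \cite{PT} and van den Berg \cite{vdB}; see \cite[Section 2]{BH}. For $\beta\ge\sqrt8$ and $n=1$, the solution of \eqref{eq} with limits $\pm1$ at $\pm\infty$ is unique up to translation, and it is increasing. Differentiating $g=Tg$ and $\lambda g-g''=(\lambda-\partial_s^2)^{-1}f(g)$, we deduce that
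\[
g'>0,\qquad k>0.
\]

\begin{proposition}\label{p:sup}
There are $\Lambda_0$ and continuous $O(4)\times O(4)$-invariant functions $\overline v_\Lambda:\R^8\to[-1,1]$, depending pointwise continuously on $\Lambda\in[\Lambda_0,\infty]$, such that $\overline v_{\Lambda_0}\not\equiv1$, $\overline v_\infty\equiv1$, and $\overline v_\Lambda>0$ on the cone. With $\underline v_\Lambda(x,y)=-\overline v_\Lambda(y,x)$, they satisfy
\[
\underline v_\Lambda\le\overline v_\Lambda,\qquad T\underline v_\Lambda\ge\underline v_\Lambda,\qquad T\overline v_\Lambda\le\overline v_\Lambda.
\]
\end{proposition}

\begin{proof}
Let $\Gamma=\{P_{7/2}=-\Lambda^{7/2}\}\subset\{\varrho\ge\Lambda\}$, and let $d$ be the signed distance to $\Gamma$, positive on the side of the cone. The hypersurface $\Gamma/\Lambda$ is smooth and independent of $\Lambda$. Near infinity it is a graph $s=O(r^{-5/2})$, with the corresponding bounds on derivatives. Hence $d$ and $p=\sqrt{\varrho^2-d^2}$ are smooth in a tube $\mathcal T=\{|d|<\delta_1\varrho\}\subset\{\varrho\ge\Lambda/2\}$, and their derivatives of order $j$ are $O(\varrho^{1-j})$. With $\mu=(\Lambda/\varrho)^{7/2}$, we also have
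\begin{equation}\label{close}
|D^j(d-s)|+|D^j(p-r)|\le C_j\mu\varrho^{1-j}\quad\text{in }\mathcal T\cap\{\varrho\ge C_0\Lambda\}.
\end{equation}
Here $\delta_1$, $C_0$ and $C_j$ do not depend on $\Lambda$. On $\Gamma$ we have $S=-\mu$, so Lemma \ref{l:cal} gives
\[
\mathfrak h:=-\Delta d=-\dv\xi_{7/2}\ge c\mu/\varrho.
\]
Extend $\mathfrak h$ to $\mathcal T$ as a constant along the normals.

For large $\Lambda$, put $V_0=U(p,d)$ in $\mathcal T$ and $V_0=\sgn d$ elsewhere. This function is smooth. We claim that
\begin{equation}\label{NV}
\cN(V_0)=\mathfrak h\,k(d)+O(\mu\varrho^{-2})\quad\text{in }\mathcal T.
\end{equation}
Since $|Dd|=1$, the chain rule gives
\[
\cN(V_0)=U_{ssss}-\beta U_{ss}+W'(U)+(2U_{sss}-\beta U_s)\Delta d+\mathcal Q.
\]
Each term of $\mathcal Q$ is a product of a derivative of $U$ with derivatives of $p$ and $d$, and has size $O(\varrho^{-2})$. For $\varrho\le2C_0\Lambda$ this proves \eqref{NV}, because there $\mu\ge c$ and $\Delta d=-\mathfrak h+O(|d|\varrho^{-2})$.

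For $\varrho\ge2C_0\Lambda$, we subtract the same formula for $\cR(z')$, where $z'$ has coordinates $(r,s)=(p,d)$ and the same angles as $z$. Note that $|z-z'|\le C\mu\varrho$. By \eqref{close}, the two remainders $\mathcal Q$ differ by $O(\mu\varrho^{-2})$. Also $\cR(z')=O(\varrho^{-6})=O(\mu\varrho^{-2})$. Finally,
\[
\Delta d(z)-\Delta s(z')=\Delta d+\frac{6d}{p^2-d^2}.
\]
This function equals $-\mathfrak h$ on $\Gamma$, and its gradient is $O(\mu\varrho^{-2})$ by \eqref{close}. Using \eqref{res} and the decay of $k$, we obtain \eqref{NV}.

Let $b=\Lambda^{7/2}(\Lambda^2+\varrho^2)^{-11/4}$ and $V=V_0+Mb$. The function $b$ is comparable to $\mu\varrho^{-2}$ in $\mathcal T$, and satisfies $b\le\Lambda^{-2}$ and $|\Delta b|+|\Delta^2b|\le C\Lambda^{-2}b$. Choose $L$ with $g(L)>0.9$. Where $|d|\ge L$, we have $W''\ge1$ between $V_0$ and $V$, so $\cN(V)\ge-Cb+Mb/2$. Where $|d|\le L$, we have $\cN(V)\ge c\varrho b-C(1+M)b$. Fixing $M$ large, and then taking $\Lambda$ large, we get
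\begin{equation}\label{sup}
(\lambda-\Delta)^2V\ge f(V)+b\quad\text{in }\R^8.
\end{equation}

In particular $V\ge K*f(V)$. If $m=\inf V<-1$, then $f>\lambda^2m$ on $[m,\sup V]$, as $\sup V$ is close to $1$. This is impossible, so $V\ge-1$. Put $\overline v_\Lambda=\min\{V,1\}$. We claim that $f(V)+b\ge f(\overline v_\Lambda)$. For $\beta>\sqrt8$ this holds because $f'(1)>0$. For $\beta=\sqrt8$ we have $\kappa=\sqrt\lambda$, and $1-g=K*(\lambda^2-f(g))\ge ce^{-\kappa|s|}$. Hence
\[
\widehat U-1\le Cr^{-2}e^{-\kappa|s|/2}-ce^{-\kappa|s|}\le Cr^{-4},
\]
and so $f(\overline v_\Lambda)-f(V)\le4(V-1)_+^2\le b$ for large $\Lambda$. The claim and \eqref{sup} give $T\overline v_\Lambda\le\overline v_\Lambda$. The inequality for $\underline v_\Lambda$ follows by symmetry.

It remains to order the two functions. We have $d(x,y)\ge-d(y,x)$. For fixed $\varrho\ge\Lambda/2$, $V_0$ is an odd function of $d$, close to $g$ uniformly and in $C^1_{\rm loc}$. So at a point where $\underline v_\Lambda>\overline v_\Lambda$, both values lie in $[0.85,1]$ or both lie in $[-1,-0.85]$. On these intervals $f'\le\lambda^2-1$. Therefore $m'=\sup(\underline v_\Lambda-\overline v_\Lambda)_+$ satisfies
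\[
m'\le\sup(T\underline v_\Lambda-T\overline v_\Lambda)_+\le(1-\lambda^{-2})m',
\]
and $m'=0$. The other assertions follow from the construction, since $\overline v_\Lambda=1$ in $B_{\Lambda/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:mon}}\label{s:pf2}

We write points of $\R^9$ as $(z,t)$, and put $\Omega_R=B_R\times(-R,R)$ and
\[
\varphi_\Lambda(z,t)=\tfrac12(\overline v_\Lambda+\underline v_\Lambda)(z)+\tfrac12(\overline v_\Lambda-\underline v_\Lambda)(z)\sgn t.
\]

\begin{lemma}\label{l:box}
For $R>0$ and $\Lambda\in[\Lambda_0,\infty]$ there is a unique function $u=u_{R,\Lambda}$ with
\[
\underline v_\Lambda\le u\le\overline v_\Lambda,\qquad u=Tu\ \text{ in }\Omega_R,\qquad u=\varphi_\Lambda\ \text{ outside }\Omega_R.
\]
It is nondecreasing in $t$, is $O(4)\times O(4)$-invariant, and vanishes at the origin. Its restriction to $\Omega_R$ depends continuously on $\Lambda$ in the uniform norm.
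\end{lemma}

\begin{proof}
Monotone iteration gives a solution. Let $u_1,u_2$ be two solutions, and consider the inequality
\begin{equation}\label{slide}
u_1(z,t+h)\ge u_2(z,t).
\end{equation}
For $h>0$ it holds whenever one of the two points lies outside $\Omega_R$. In particular it holds everywhere for $h\ge2R$. Let $h_*\ge0$ be the least number such that \eqref{slide} holds everywhere for all $h>h_*$.

Suppose $h_*>0$. By continuity in $\Omega_R$, \eqref{slide} holds for $h=h_*$. It is strict when $|z|>R$, $z$ is near the cone, and $-h_*<t<0$. Hence $Tu_1(z,t+h_*)>Tu_2(z,t)$ on the compact set $\overline{\Omega_R}$. This persists for $h$ near $h_*$, contrary to the choice of $h_*$.

So $h_*=0$, which gives uniqueness and monotonicity. By uniqueness, $u$ is invariant under $O(4)\times O(4)$ and $u(y,x,-t)=-u(x,y,t)$. Continuity in $\Lambda$ follows from uniqueness and equicontinuity.
\end{proof}

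\begin{proof}[Proof of Theorem \ref{thm:mon}]
It suffices to treat $n=9$. Let $R_j\to\infty$, with $\Lambda_j$ arbitrary. A subsequence of $u_{R_j,\Lambda_j}$ converges locally uniformly to a function $u=Tu$. This is a smooth, $O(4)\times O(4)$-invariant solution of \eqref{eq}, with $|u|\le1$, $u(0)=0$ and $u_t\ge0$. Since $u_t=K*(f(u))_t$, either $u_t\equiv0$ or $u_t>0$. In the second case $|u|<1$. If moreover $u$ is one-dimensional, the invariance forces it to depend only on $t$. Its limits are then nonzero roots of $W'$, and so $u=g(t)$. Thus it is enough to find a limit which depends on $t$ and differs from $g(t)$.

First take $\Lambda_j=\infty$. The functions $u_j=u_{R_j,\infty}$ are odd in $t$, so their limit depends on $t$ unless it is zero. Suppose it is zero, and fix a ball $B\subset\R^9$. For large $j$, the function $\phi=u_j(z,t+1)-u_j(z,t)$ is positive and continuous on $\overline B$, and
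\[
\phi\ge\big(\lambda^2+\tfrac12\big)K*(\mathbf1_B\phi)\quad\text{in }B,
\]
because $f'(0)=\lambda^2+1$. By Schur's test, convolution with $K$ has norm at most $(\lambda^2+\frac12)^{-1}$ on $L^2(B)$. This is false for large $B$, since the norm tends to $\lambda^{-2}$. Hence the limit depends on $t$. If it is not $g(t)$, we are done.

Assume therefore that $u_{R_j,\infty}\to g(t)$. Put $m_0=T\overline v_{\Lambda_0}(0)<1$, and choose $t_0$ and $m_1$ with
\[
\max\{m_0,0\}<m_1<g(t_0).
\]
For large $j$,
\[
u_{R_j,\Lambda_0}(0,t_0)\le m_0<m_1<u_{R_j,\infty}(0,t_0).
\]
By Lemma \ref{l:box} there is $\Lambda_j$ with $u_{R_j,\Lambda_j}(0,t_0)=m_1$. A limit $u$ of these functions satisfies $u(0,0)=0<u(0,t_0)<g(t_0)$. So $u_t>0$, and $u$ is not one-dimensional.
\end{proof}

\end{document}
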